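\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bH{\mathbf{H}}
\def\e{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp well-posedness threshold for the planar wave equation with locally Lipschitz coefficients \\ and stable L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
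\maketitle

\begin{abstract}
\noindent
We study the stochastic wave equation on $\bR^2$ driven by symmetric $\alpha$-stable space-time white noise, $0<\alpha<2$. The noise coefficient has linear growth, and its Lipschitz constant on $[-N,N]$ is $O(N^{\kappa})$. We prove that all such equations are well-posed if and only if $\kappa\le 2/\alpha-1$. Above this threshold, we exhibit a real-analytic coefficient with values in $[1,3]$ for which pathwise uniqueness fails and no strong solution exists, even locally. Non-existence also holds on bounded domains, and for a L\'evy noise with finite moments of all orders. Hence, local Lipschitz continuity and linear growth do not suffice for the well-posedness of SPDEs with L\'evy white noise.
\end{abstract}

\section{Introduction}

The wave equation with L\'evy white noise describes a membrane which is struck by random impulses at a dense set of times and places. When the response to an impulse depends on the displacement, the first question is whether the impulses determine the motion. For stochastic differential equations, with or without jumps, the answer is positive as soon as the coefficients are locally Lipschitz and have linear growth. We show that this principle is false for the membrane, and we find the exact condition which replaces it.

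\medskip

We work with random field solutions in the sense of Walsh \cite{walsh}. For globally Lipschitz coefficients, the heat equation with L\'evy white noise was solved in \cite{bie} under a moment condition, and in \cite{balan14,chong-SPA} for heavy-tailed noises. For the wave equation in dimension $d\le2$, existence is due to Balan \cite{balan23} and uniqueness to Jim\'enez \cite{jimenez24}.

For Gaussian noise, locally Lipschitz coefficients have been treated by many authors; see \cite{DKZ,FKN} for the heat equation and \cite{mueller97,MS} for the wave equation. The solutions considered there are locally bounded, or have light tails, so that a truncation of the coefficients is rarely felt. Counterexamples to pathwise uniqueness, such as those of Barlow \cite{barlow} for SDEs and of Mueller, Mytnik and Perkins \cite{MMP} for the heat equation, use coefficients which are not locally Lipschitz.

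Less is known for L\'evy white noise. Weak solutions of the heat equation on an interval with continuous coefficients were constructed in \cite{WYZ,jimenez26}. The closest work to ours is the article \cite{BJQ} of Balan, Jim\'enez and Quer-Sardanyons. They proved global well-posedness, for all locally Lipschitz coefficients with linear growth, for the operator $\partial_t^2+(-\Delta)^{\gamma}$ on a bounded domain of $\bR^d$ with $\gamma>d$. In this range the solution is bounded. As they point out, their method does not reach the wave equation, which corresponds to $\gamma=1$.

\medskip

Here we consider the wave equation in dimension $2$. This is the only dimension in which the fundamental solution is an unbounded function, so that every impulse creates a singularity along a whole light cone. The equation is
\begin{equation}
\label{SWE}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+b\big(u(t,x)\big)+\sigma\big(u(t,x)\big)\dot\Lambda(t,x), & t>0,\ x\in\bR^2,\\[2mm]
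u(0,x)=0,\quad \dfrac{\partial u}{\partial t}(0,x)=0, & x\in\bR^2,
\end{cases}
\end{equation}
and its fundamental solution is
\[
G(t,x)=\frac{1}{2\pi\sqrt{t^2-|x|^2}}\,1_{\{|x|<t\}}.
\]
Points of space-time are denoted by $P=(t,x)$ and $Q=(s,y)$. We let
\[
\cC_T=\{(t,x);\ t\ge0,\ t+|x|\le T\}\qquad\mbox{and}\qquad \jb{\xi}=(1+|\xi|^2)^{1/2}.
\]

Fix $\alpha\in(0,2)$. Let $J$ be a Poisson random measure on $\bR_+\times\bR^2\times(\bR\setminus\{0\})$ with intensity $dQ\,\nu(dz)$ and compensated version $\widetilde J$. We always assume that
\begin{equation}
\label{nu}
\nu \mbox{ is symmetric and }\ \nu(\{|z|>r\})\le c_\nu r^{-\alpha}\ \mbox{ for all } r>0.
\end{equation}
The noise is
\[
\Lambda(B)=\int_{B\times\{|z|\le1\}}z\,\widetilde J(dQ,dz)+\int_{B\times\{|z|>1\}}z\,J(dQ,dz).
\]
The main example is the {\em symmetric $\alpha$-stable} (S$\alpha$S) noise, for which $\nu(dz)=\frac\alpha2|z|^{-1-\alpha}dz$. Restricting this measure to $[-1,1]$ gives the {\em truncated} S$\alpha$S noise, which has moments of all orders. For predictable processes $F$ and $H$, we put
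\[
(\cI F)(P)=\int G(P-Q)F(Q)\,dQ,\qquad (\cZ H)(P)=\int G(P-Q)H(Q)\,\Lambda(dQ).
\]
We say that these integrals {\em exist} if their integrands belong a.s.\ to $L^1(dQ)$ and $L^\alpha(dQ)$, respectively. For the S$\alpha$S noise, this is exactly the condition for integrability; see \cite{CK}.

\begin{definition}
Let $(\cF_t)_{t\ge0}$ be a filtration satisfying the usual conditions, such that $J$ is adapted and its restriction to times $s>t$ is independent of $\cF_t$, for all $t$. A predictable process $u$ is a {\em (global) solution} of \eqref{SWE} if, for every $P\in\bR_+\times\bR^2$, the integrals below exist and
\[
u(P)=\big(\cI b(u)\big)(P)+\big(\cZ\sigma(u)\big)(P)\quad\mbox{a.s.}
\]
It is a {\em strong} solution if it is predictable for the augmented filtration generated by $J$. {\em Pathwise uniqueness} holds if any two solutions with the same filtration and the same $J$ are modifications of each other.
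\end{definition}

\begin{assumption}
\label{ass}
There is a constant $C$ such that, for all $\xi,\xi'\in\bR$,
\begin{gather*}
|b(\xi)|+|\sigma(\xi)|\le C(1+|\xi|),\qquad |b(\xi)-b(\xi')|\le C(1+|\xi|+|\xi'|)\,|\xi-\xi'|,\\
|\sigma(\xi)-\sigma(\xi')|\le C(1+|\xi|+|\xi'|)^{2/\alpha-1}\,|\xi-\xi'|.
\end{gather*}
\end{assumption}

Our first result gives well-posedness. No moment or path condition is needed for uniqueness.

\begin{theorem}
\label{main1}
If \eqref{nu} and Assumption \ref{ass} hold, then equation \eqref{SWE} has a strong global solution, and pathwise uniqueness holds.
\end{theorem}

The proof uses the fact that $G(t,\cdot)$ fails to be square-integrable only logarithmically. As a consequence, the distance between two solutions needs a time of order $1/k$ to grow from $2^{-k-1}$ to $2^{-k}$, and these times are not summable. This is in the spirit of Yudovich's uniqueness theorem for the Euler equations \cite{yudovich}.

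\medskip

Our second and principal result shows that the exponent $2/\alpha-1$ cannot be increased, even for smooth, bounded and non-degenerate coefficients.

\begin{theorem}
\label{main2}
Let $\Lambda$ be the S$\alpha$S noise, with $\alpha\in(0,2)$. There exists $\delta_0=\delta_0(\alpha)>0$ with the following property. Suppose that $2<(1+\kappa)\alpha<2+\delta_0$, and let
\begin{equation}
\label{example}
b=0,\qquad \sigma(\xi)=2+\sin\big(\xi(1+\xi^2)^{\kappa/2}\big).
\end{equation}
(a) If $u$ is any process which is predictable for the augmented filtration of $J$, then
\[
\bP\big(u=\cZ\sigma(u)\ \mbox{a.e.\ on }\cC_T\big)=0\quad\mbox{for all }T>0.
\]
In particular, \eqref{SWE} has no strong solution, not even up to a positive stopping time. The same is true for the truncated S$\alpha$S noise.\\
(b) On a suitable filtered probability space, \eqref{SWE} has two global solutions which are driven by the same noise and are not modifications of each other.
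\end{theorem}

The function \eqref{example} satisfies $|\sigma'(\xi)|\le(1+\kappa)\jb\xi^\kappa$. Since the classes defined below increase with $\kappa$, the two theorems give a complete answer in the polynomial scale.

\begin{corollary}
Let $\Lambda$ be the S$\alpha$S noise and $b=0$. For $\kappa\ge0$, let $\Sigma_\kappa$ be the class of functions with linear growth whose Lipschitz constant on $[-N,N]$ is $O(N^\kappa)$ as $N\to\infty$. The following are equivalent:
(i) equation \eqref{SWE} has a strong solution for every $\sigma\in\Sigma_\kappa$;
(ii) pathwise uniqueness holds for every $\sigma\in\Sigma_\kappa$;
(iii) $\kappa\le2/\alpha-1$.
\end{corollary}

\begin{remark}
Consider the Dirichlet problem on a smooth bounded planar domain containing the origin. By finite speed of propagation, its mild formulation coincides with that of \eqref{SWE} on $\cC_T$ when $T$ is small. The solutions in \cite{BJQ} are strong solutions. Therefore, Theorem \ref{main2}(a) shows that neither of the two main theorems of \cite{BJQ}, for finite and for infinite variance, extends to $d=2$ and $\gamma=1$.
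\end{remark}

\begin{remark}
We do not claim that the condition on $b$ in Assumption \ref{ass} is optimal. Our proof also does not cover the particular function \eqref{example} for large $\kappa$.
\end{remark}

We explain where the threshold comes from. Suppose that the effect of an impulse at $Q$ is changed by a small amount $\e$. On the set where $G(\cdot-Q)\approx m$, which has measure of order $m^{-2}$, the solution is of order $m$ and changes by $\e m$. Hence $\sigma(u)$ changes by $\e m^{1+\kappa}$. The stable noise measures its integrand in $L^\alpha$, and so a perturbation of size $\e^\alpha$ produces one of size
\[
\e^\alpha\, m^{(1+\kappa)\alpha-2}.
\]
If $(1+\kappa)\alpha>2$, impulses act as amplifiers, and every open set contains infinitely many of them.

The difficulty is to exclude cancellations, since an amplified perturbation could be concentrated in a very short time and be undone by the noise that follows. We use a dichotomy. If no impulse amplifies strongly, we show that the perturbation is spread out in time. It then survives near one light cone, on a set so large that a strongly amplifying impulse should have occurred. It follows that a solution reacts macroscopically when the noise is reversed on an arbitrarily thin tube, and no measurable function of the noise can do this. The stability of measurable functions under small changes of a classical noise is a principle emphasized by Tsirelson \cite{tsirelson}. For a recent use of multiscale instability to disprove strong existence for SDEs with rough drift, see \cite{HR}.

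\medskip

Theorem \ref{main1} is proved in Section \ref{sec-well}, and Theorem \ref{main2} in Section \ref{sec-ill}. The appendices contain estimates for $G$ and an anti-concentration inequality. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{The well-posed case}
\label{sec-well}

In this section, we first collect estimates for the stochastic convolution. We then prove a stability result, which yields both existence and uniqueness.

\subsection{Preliminaries}

Fix $T>0$ and $p\in(\alpha\vee1,2)$. We write $\|\cdot\|_p$ for the norm of $L^p([0,T]\times\bR^2)$, and similarly for other exponents. By Lemma \ref{lem-G}, $\|G\|_p<\infty$. Let $(Q_i,z_i)$ be the atoms of $J$, let $t_i$ be the time coordinate of $Q_i$, and put $G_i=G(\cdot-Q_i)$. The times $t_i$ are a.s.\ distinct. Condition \eqref{nu} implies that, for $a\ge0$, $r>0$ and $p'>\alpha$,
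\begin{equation}
\label{tails}
\nu(\{a|z|>r\})\le Ca^\alpha r^{-\alpha},\qquad \int_{\{a|z|\le r\}}|az|^{p'}\nu(dz)\le C_{p'}a^\alpha r^{p'-\alpha}.
\end{equation}

Let $H$ be a predictable process with values in $\bR$ or $\bR^2$, which vanishes outside $\cC_T$ and satisfies $\|H\|_\alpha<\infty$. We call $w_i=z_iH(Q_i)$ the {\em weight} of the $i$-th atom. Since $\nu$ is symmetric, the level at which the jumps are compensated is irrelevant. Thus, for any $r>0$, we have a.s.\ and a.e.
\begin{equation}
\label{split}
\cZ H=\sum_{|w_i|>r}w_iG_i+\cZ^rH,\quad (\cZ^rH)(P):=\int G(P-Q)\,zH(Q)1_{\{|zH(Q)|\le r\}}\widetilde J(dQ,dz).
\end{equation}
We always use jointly measurable versions of these fields. We also use the local property of the integral: stopping $H$ at a stopping time $\tau$ does not change $\cZ H$ on $\{t\le\tau\}$.

\begin{lemma}
\label{lem-basic}
If $\|H\|_\alpha\le M$ for a constant $M$, then for all $r,L>0$,
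\begin{gather}
\label{basic1}
\bE\,\#\{i;|w_i|>r\}\le CM^\alpha r^{-\alpha},\qquad \bE\|\cZ^rH\|_p^p\le C\|G\|_p^pM^\alpha r^{p-\alpha},\\
\label{basic2}
\bP\big(\|\cZ H\|_p>LM\|G\|_p\big)\le CL^{-\alpha}.
\end{gather}
The same bounds hold, with the same $C$, if $G$ is replaced by any other kernel in $L^p([0,T]\times\bR^2)$ which has bounded support and vanishes for $t\le0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{tails} by compensation. Since $1<p<2$, the Burkholder-Davis-Gundy inequality gives $\bE|\int f\,d\widetilde J|^p\le C\,\bE\int|f|^p\,dQ\,d\nu$ for predictable $f$. Using \eqref{tails} and integrating in $P$, we get the second bound. For \eqref{basic2}, take $r=LM$ and apply Markov's inequality to both terms in \eqref{split}.
\end{proof}

By stopping, it follows that if $\|H_n\|_\alpha$ tends to $0$ (or is bounded) in probability, then the same is true of $\|\cZ H_n\|_p$. We define the {\em size} of a pair $(F,H)$ as $\|F\|_1\vee\|H\|_\alpha$.

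The next lemma uses the addition formula for the sine together with Doob's inequality, as in \cite{BJQ}, but only for the low frequencies.

\begin{lemma}
\label{lem-low}
Let $F,H$ be predictable real-valued processes which vanish outside $\cC_T$, such that $(F,H)$ has size at most $M$. For any $k\ge1$, there is a decomposition $\cI F+\cZ H=X'+X''$ such that, for any $L\ge1$, with probability at least $1-CL^{-\alpha}$,
\[
\operatorname*{ess\,sup}_{t\le T}\|X'(t,\cdot)\|_{L^2(\bR^2)}\le CLM\sqrt k\qquad\mbox{and}\qquad\|X''\|_p\le CLM2^{-k}.
\]
The constant $C$ does not depend on $k,L,M$.
\end{lemma}

\begin{proof}
Let $G^\epsilon=G*\phi_\epsilon$ be the spatial mollification in Lemma \ref{lem-G}(b). Choose $\epsilon=2^{-Ck}$ such that $\|G-G^\epsilon\|_p\le C2^{-k}$. Let $X'$ and $X''$ be the fields obtained from the kernels $G^\epsilon$ and $G-G^\epsilon$. The bound for $X''$ follows from Young's inequality and \eqref{basic2}.

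For $X'$, we take the Fourier transform in space. The function $a_t(\xi)=\jb\xi\sin(t|\xi|)/|\xi|$ is bounded on $[0,T]\times\bR^2$, and
\[
\frac{\sin((t-s)|\xi|)}{|\xi|}=\frac{a_t(\xi)\cos(s|\xi|)-\cos(t|\xi|)a_s(\xi)}{\jb\xi}.
\]
By the stochastic Fubini theorem and Plancherel's theorem, $\|X'(t,\cdot)\|_{L^2}$ is bounded by a constant times the sum of two terms of the form
\[
\Big\|\int_{[0,t]\times\bR^2}\Phi(Q)\big(F(Q)\,dQ+H(Q)\,\Lambda(dQ)\big)\Big\|_{L^2(d\xi)},
\]
where $\Phi$ is deterministic, does not depend on $t$, and satisfies $|\Phi(Q)(\xi)|\le|\widehat\phi(\epsilon\xi)|/\jb\xi$. Hence $\|\Phi(Q)\|_{L^2}^2\le Ck$, and the Lebesgue integral has norm at most $CM\sqrt k$. With probability at least $1-CL^{-\alpha}$, no atom has $|w_i|>LM$. The compensated integral over the remaining atoms is a martingale with values in $L^2(d\xi)$. By Doob's inequality and \eqref{tails}, the supremum of its squared norm has mean at most $CkM^\alpha(LM)^{2-\alpha}$. Markov's inequality concludes the proof.
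\end{proof}

\subsection{A stability result}

Consider a sequence of predictable pairs $(F_n,H_n)$ vanishing outside $\cC_T$, and let $u_n=\cI F_n+\cZ H_n$. We call it an {\em approximate solution} if its sizes are bounded in probability, and
\[
d_n:=\|F_n-b(u_n)\|_{L^1(\cC_T)}\vee\|H_n-\sigma(u_n)\|_{L^\alpha(\cC_T)}\to0\quad\mbox{in probability}.
\]

\begin{theorem}
\label{th-stab}
Suppose that Assumption \ref{ass} holds. If $(F_n,H_n)$ and $(F_n',H_n')$ are approximate solutions, then the size of $(F_n-F_n',H_n-H_n')$ tends to $0$ in probability.
\end{theorem}

\begin{proof}
We omit the index $n$. Let $Z(t)$ be the size of the restriction of $(F-F',H-H')$ to $[0,t]\times\bR^2$. This process is continuous and non-decreasing. Put $\tau_k=\inf\{t;Z(t)\ge2^{-k}\}$. Fix $\eta>0$. The constants below may depend on $\eta$, but not on $k$ or $n$.

{\em Step 1.} We bound $\tau_k-\tau_{k+1}$ from below. Choose $M$ such that both pairs have size less than $M$ with probability at least $1-\eta$. We apply Lemma \ref{lem-low}, with $2k$ in place of $k$ and with $L$ large, to each of the two pairs stopped when its size reaches $M$, and to their difference stopped at $\tau_k$. Outside an event of probability $2\eta$, we obtain
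\[
W:=1+|u|+|u'|+2^k|u-u'|\le W'+W''\quad\mbox{a.e.\ on }\cC_T\cap\{t\le\tau_k\},
\]
where $W'\ge1$ on $\cC_T$, $\|W'(t,\cdot)\|_{L^2}^2\le Ck$ for a.e.\ $t$, $W''\geq0$ and $\|W''\|_p\le C4^{-k}$. Where $W''\le W'$, we use the local Lipschitz bounds. Where $W''>W'\ge1$, we use the linear growth. This gives
\[
|\sigma(u)-\sigma(u')|^\alpha\le C2^{-k\alpha}(W')^2+C(W'')^p,\qquad |b(u)-b(u')|\le C2^{-k}(W')^2+C(W'')^p.
\]
For fixed $k$ and large $n$, we also have $d_n\vee d_n'\le4^{-k}$ outside an event of probability $\eta$. Suppose that these bounds hold and that $\tau_k\le T$. Integrating over $R=[\tau_{k+1},\tau_k]\times\bR^2$, we get
\[
2^{k\alpha}\int_R|H-H'|^\alpha+2^k\int_R|F-F'|\le Ck(\tau_k-\tau_{k+1})+C2^{-ck}.
\]
By the definition of $\tau_k$ and $\tau_{k+1}$, the left side is at least $(1-2^{-\alpha})\wedge\frac12$. Hence there is $k_0$ such that
\[
\limsup_{n\to\infty}\bP\big(\tau_k\le T,\ \tau_k-\tau_{k+1}<c/k\big)\le3\eta\quad\mbox{for all }k\ge k_0.
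\]

{\em Step 2.} Let $k_0\le k_1<k_2$. On $\{\tau_{k_1}\le T\}$, the sum of the differences $\tau_k-\tau_{k+1}$ over $k_1\le k\le k_2$ is at most $T$. Taking expectations, we find
\[
\Big(\limsup_{n\to\infty}\bP(\tau_{k_1}\le T)-3\eta\Big)\sum_{k=k_1}^{k_2}\frac ck\le T.
\]
Letting $k_2\to\infty$ gives $\limsup_n\bP(Z(T)\ge2^{-k_1})\le3\eta$ for every $k_1\ge k_0$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\label{sec-proof1}

{\em Step 1 (Uniqueness).} Let $u$ be a solution. Since $G((T,0)-Q)\ge1/(2\pi T)$ in the interior of $\cC_T$, the existence of the integrals at $(T,0)$ implies that $(b(u),\sigma(u))1_{\cC_T}$ has finite size. This pair, seen as a constant sequence, is an approximate solution. If $u'$ is another solution, Theorem \ref{th-stab} gives $b(u)=b(u')$ and $\sigma(u)=\sigma(u')$ a.e.\ on $\cC_T$, a.s. As $T$ is arbitrary, $u(P)=u'(P)$ a.s.\ for every $P$.

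\medskip

{\em Step 2 (Approximation).} We work with the filtration of $J$. Let $b_n=b\circ\pi_n$ and $\sigma_n=\sigma\circ\pi_n$, where $\pi_n$ is the projection onto $[-n,n]$. These functions are bounded and Lipschitz, and their linear growth constants do not depend on $n$. We solve the corresponding equation in the usual way; see \cite{chong-JTP,jimenez24}. If the atoms with $|z|>K$ are removed, the L\'evy measure has a finite $p$-th moment. Since $\int(G+G^p)(t,x)\,dx$ is bounded for $t\le T$, the Picard iterations converge in $L^p(\Omega)$, uniformly on $[0,T]\times\bR^2$. By Gronwall's lemma, the $p$-th moments of the limit are bounded uniformly in $n$.

Let $\Omega_K$ be the event that no atom with $|z|>K$ lies in $\cC_T$. Then $\bP(\Omega_K)\to1$, and on $\Omega_K$ the iterations for all levels $K'\ge K$ agree in $\cC_T$. Pasting the limits, we obtain a solution $u_n$ of \eqref{SWE} with coefficients $(b_n,\sigma_n)$, such that
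\begin{equation}
\label{moment}
\sup_n\sup_{P\in\cC_T}\bE\big[|u_n(P)|^p1_{\Omega_K}\big]<\infty\quad\mbox{for all }T,K.
\end{equation}
Moreover,
\[
|b_n(u_n)-b(u_n)|+|\sigma_n(u_n)-\sigma(u_n)|^\alpha\le Cn^{(\alpha\vee1)-p}|u_n|^p.
\]
So every subsequence of $(b_n(u_n),\sigma_n(u_n))1_{\cC_T}$ is an approximate solution. By Theorem \ref{th-stab}, this sequence is Cauchy in probability in $L^1\times L^\alpha$. By Lemma \ref{lem-basic}, $(u_n)$ is Cauchy in probability in $L^p(\cC_T)$, for every $T$. A subsequence converges $\bP\otimes dP$-a.e.\ to a predictable process $u$, and $u=\cI b(u)+\cZ\sigma(u)$ a.e.

\medskip

{\em Step 3 (The equation at every point).} By Fatou's lemma, $u$ satisfies the bound \eqref{moment} for a.e.\ $P$. Hence the integrals defining $\cI b(u)+\cZ\sigma(u)$ exist at every point. This field is adapted. It is also continuous in probability, because translation of $G$ is continuous in $L^p_{\rm loc}$. It therefore has a predictable modification. This modification equals $u$ a.e., so it is a strong solution. \qed

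\section{The ill-posed case}
\label{sec-ill}

In this section, $\Lambda$ is the S$\alpha$S noise, so that $\nu(\{|z|>r\})=r^{-\alpha}$, and $\sigma$ is given by \eqref{example}. We state the main instability estimate in Section \ref{sec-inst} and prove it in Sections \ref{sec-cones} and \ref{sec-proof-inst}. Theorem \ref{main2} is deduced in Section \ref{sec-proof2}.

\subsection{Preliminaries}

Let $\theta\in(0,1)$ be the exponent in Lemma \ref{lem-phase}. The following constants depend only on $\alpha$:
\begin{equation}
\label{constants}
\omega=\frac{2-\alpha}{8},\qquad q=\min\Big(1-\frac\alpha2,\frac\alpha3\Big),\qquad N=\frac{6}{\omega^2q},\qquad\delta_0=\frac{\alpha\omega\theta}{240N}.
\end{equation}
We write $(1+\kappa)\alpha=2+\delta$, with $0<\delta<\delta_0$. Note that $\omega<1/4$, $N\omega\ge2$ and $(3N+1)\delta\le1$.

\medskip

Put $\psi(\xi)=\xi\jb\xi^\kappa$, so that $\sigma=2+\sin\psi$ and $\jb\xi^\kappa\le\psi'(\xi)\le(1+\kappa)\jb\xi^\kappa$. By the mean value theorem and the boundedness of $\sigma$,
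\begin{equation}
\label{upper}
|\sigma(\xi)-\sigma(\xi')|\le C\min\big(1,\jb\xi^\kappa|\xi-\xi'|\big).
\end{equation}
Conversely, there is $c_0>0$ such that
\begin{equation}
\label{lower}
|\sigma(\xi)-\sigma(\xi')|\ge c_0\beta\jb\xi^\kappa|\xi-\xi'|\quad\mbox{if}\quad|\cos\psi(\xi)|\ge\beta>0\ \mbox{ and }\ \jb\xi^\kappa|\xi-\xi'|\le c_0\beta.
\end{equation}
Indeed, between $\xi$ and $\xi'$ the function $\psi'$ is then comparable to $\jb\xi^\kappa$, and $|\cos\psi|\ge\beta/2$.

\medskip

For $w=(w^1,w^2)\in\bR^2$, we define the weighted geometric mean
\[
V(w)=|w^1|^{\kappa/(1+\kappa)}|w^2|^{1/(1+\kappa)}.
\]
Both exponents are at least $q$. Therefore
\begin{equation}
\label{V1}
V(w)\le\big(|w^1|\wedge|w^2|\big)^q|w|^{1-q}\le|w|.
\end{equation}
Moreover, for any $w,\bar w\in\bR^2$ and $\beta>0$,
\begin{equation}
\label{V2}
V(w)\le2V(\bar w)+\beta|w|+2\beta^{-1/q}|w-\bar w|.
\end{equation}
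To see this, put $d=2|w-\bar w|$. If $d\le|w^1|\wedge|w^2|$, then $V(w)\le2V(\bar w)$. Otherwise, \eqref{V1} gives $V(w)\le\beta|w|$ if $d\le\beta^{1/q}|w|$, and $V(w)\le|w|\le\beta^{-1/q}d$ if not.

\begin{lemma}
\label{lem-first}
Let $f\ge0$ be predictable with $\int f^\alpha\,dQ<\infty$ a.s., and let $r>0$. Let $\tau$ be the first time of an atom with $|z_i|f(Q_i)>r$, with $\tau=\infty$ if there is none. Then, for $p>\alpha$,
\[
\bE\int_{\{s\le\tau\}}f^\alpha\,dQ\le r^\alpha\qquad\mbox{and}\qquad\bE\sum_{t_i<\tau}|z_if(Q_i)|^p\le C_pr^p.
\]
\end{lemma}

\begin{proof}
The number of such atoms in $[0,\tau]$ is at most $1$, and its mean is $r^{-\alpha}\bE\int_{\{s\le\tau\}}f^\alpha\,dQ$. The second bound follows from the first, by compensation and \eqref{tails}.
\end{proof}

\subsection{The instability estimate}
\label{sec-inst}

Fix $T\in(0,1]$. Let $B\subset\bR^2$ be a disc, $\Gamma=\bR_+\times B$ and $\chi=1-2\cdot1_\Gamma$. Thus $\chi\Lambda$ is the noise with its sign reversed on the tube $\Gamma$. Let $H,H'$ be predictable processes with values in $[1,3]$, and put
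\[
u=\cZ H,\qquad u'=\cZ(\chi H'),\qquad D=H-\chi H',\qquad A(a)=\int_{\cC_a}|D|^\alpha\,dQ.
\]
Then $u-u'=\cZ D$, and $2\le D\le6$ on $\Gamma$. Let $\Omega_0$ be the event that $H=\sigma(u)$ and $H'=\sigma(u')$ a.e.\ on $\cC_T$. The next result says that, on $\Omega_0$, the function $A$ is unlikely to remain near a small value.

\begin{theorem}
\label{th-inst}
There are $C,c>0$, depending only on $\alpha,\delta,T$, with the following property. Let $k\ge1$, $h=k^{-2}$, $0<a\le T-4h$ and $|B|\le(4/T)2^{-k}$. Then the event
\[
E=\Omega_0\cap\big\{A(a)\ge2^{-k-1},\ A(a+4h)<2^{-k}\big\}
\]
has probability at most $C2^{-ck}$.
\end{theorem}

In the proof we may assume that $k$ is large. We define $\e$ and $\lambda$ by
\[
\e^\alpha=2^{-k}=\lambda^{-2-\delta},\qquad\mbox{so that}\qquad\e\lambda^{1+\kappa}=1.
\]
We use the following conventions, in which no constant depends on $k,a,B,H,H'$.

A {\em small power} is a number $\lambda^{-e}$, where $e>0$ is a constant. A statement holds {\em typically} if the probability that $E$ occurs and the statement fails is at most $C\lambda^{-c}$, for some $C,c>0$. For non-negative random variables, $U\prec U'$ means that, for each $\eta>0$, typically $U\le\lambda^\eta U'$. Constants and powers of $h$ and $\log\lambda$ can be ignored in such a relation. By Markov's inequality, $\bE U\le Cx$ implies $U\prec x$. Finitely many typical statements typically hold together. Hence, to prove Theorem \ref{th-inst}, it suffices to find two typical statements which contradict each other.

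From now on, norms are taken over $[0,2]\times\bR^2$. As a substitute for the $L^2$-norm, we use the subadditive functional
\[
\|f\|_*=\big\||f|\wedge\lambda^2\big\|_2,\qquad\mbox{which satisfies}\qquad\|f\|_*^2\le\lambda^{2(2-p)}\|f\|_p^p\quad\mbox{for }p<2.
\]
The symbol $\sup_{|I|=\ell}$ denotes the supremum over all slabs $I=[t,t+\ell]\times\bR^2$. Finally, the {\em shell} of height $m$ of the $i$-th atom is
\[
S_i(m)=\big\{P=(t,x);\ h/2\le t-t_i\le h,\ m<G_i(P)\le2m\big\}.
\]
By Lemma \ref{lem-G}(a) and the triangle inequality,
\begin{equation}
\label{shell}
|S_i(m)|=\frac{3h}{32\pi m^2}\ \mbox{ if }m\ge\frac1h,\qquad\mbox{and}\qquad S_i(m)\subset\cC_{a'+2h}\ \mbox{ if }Q_i\in\cC_{a'}.
\end{equation}

\subsection{Decomposition into light cones}
\label{sec-cones}

In this subsection, $\bH$ is a predictable $\bR^2$-valued process which vanishes outside $\cC_1$ and satisfies $\int|\bH|^\alpha\,dQ\le C$. We put $X=\cZ\bH$ and $w_i=z_i\bH(Q_i)$. We apply Lemma \ref{lem-basic}, with $p$ arbitrarily close to $2$ for the bounds involving $\|\cdot\|_*$. For any small power $r$ and any $p\in(\alpha\vee1,2)$, this gives
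\begin{equation}
\label{apriori}
\begin{gathered}
\max_i|w_i|\prec1,\qquad\|X\|_p\prec1,\qquad\|X\|_*\prec1,\\
\#\{i;|w_i|>r\}\prec r^{-\alpha},\qquad\|\cZ^r\bH\|_*^2\prec r^{2-\alpha}.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem-slab}
For any small power $\ell$, we have $\sup_{|I|=\ell}\|X1_I\|_*^2\prec\ell^\omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-G}(a), $\|w_iG_i1_I\|_*^2\le C_p\lambda^{2(2-p)}|w_i|^p\ell$ for all $i$, $I$ and $p<2$. By \eqref{split} and \eqref{apriori}, the supremum is $\prec r^{-2\alpha}\ell+r^{2-\alpha}$. Take $r=\ell^{1/8}$.
\end{proof}

The next lemma shows that, if $|\bH|^\alpha$ is not concentrated in time, then the large values of $X$ come from one atom at a time.

\begin{lemma}
\label{lem-cones}
Let $\ell$ be a small power and $\zeta=\ell^{\omega^2/6}$. Suppose that
\begin{equation}
\label{spread}
\sup_{|I|=\ell}\int_I|\bH|^\alpha\,dQ\prec\ell^{\omega/2}.
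\end{equation}
Then the following statements hold typically.\\
(a) There is a function $Y\ge0$ with $\|Y\|_*\le\zeta^2$ such that, for a.e.\ $P\in[0,2]\times\bR^2$, there is an atom $i=i(P)$ with $|X(P)-w_iG_i(P)|\le\ell^{-2}+Y(P)$.\\
(b) For every atom with $|w_i|>\zeta$ and every $m\in[\ell^{-3},\lambda^2]$, the inequality $|X-w_iG_i|\le\zeta m$ holds on at least three quarters of $S_i(m)$.
\end{lemma}

\begin{proof}
Let $r=\ell^{\omega/8}\le\zeta$. We call an atom {\em large} if $|w_i|>r$, and we let $n$ be the number of large atoms. By \eqref{apriori}, typically
\begin{equation}
\label{number}
n\big(1+\max_i|w_i|\big)\le r^{-2}\le\ell^{-1/16}.
\end{equation}

{\em Step 1.} We show that, typically, the times of the large atoms are more than $\ell$ apart. Let $\mu$ be the time marginal of $|\bH|^\alpha dQ$. The times of the large atoms form a point process with compensator $r^{-\alpha}\mu$. Let $\rho=\inf\{t;\mu([t-\ell,t])\ge r^{2+\alpha}\}$. Since $\ell^{\omega/2}=r^4$ and $\alpha<2$, assumption \eqref{spread} implies that typically $\rho=\infty$. By compensation, the mean number of pairs of large atoms with $t_i<t_j\le(t_i+\ell)\wedge\rho$ is
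\[
r^{-\alpha}\,\bE\sum_{i\ {\rm large}}\mu\big((t_i,t_i+\ell]\cap[0,\rho]\big)\le r^2\,\bE n\le Cr^{2-\alpha}.
\]
This proves the claim.

{\em Step 2.} Let $i(P)$ be a large atom for which $G_i(P)$ is maximal. If $n=0$, take any atom of weight $0$. Let $\widetilde G(P)$ be the second largest of the values $G_i(P)$ over large atoms, with $\widetilde G=0$ if $n\le1$. By Step 1, \eqref{number} and Lemma \ref{lem-G}(c),
\begin{equation}
\label{second}
|\{\widetilde G>m\}|\le Cn^2\ell^{-1/2}m^{-3}\le C\ell^{-5/8}m^{-3}\quad\mbox{for all }m\ge1/\ell,
\end{equation}
where the set is taken in $[0,2]\times\bR^2$. By \eqref{split} and \eqref{number}, the inequality in (a) holds with
\[
Y=|\cZ^r\bH|+\ell^{-1/16}\,\widetilde G\,1_{\{\widetilde G>1/\ell\}}.
\]
By \eqref{apriori}, $\|\cZ^r\bH\|_*\prec r^{4\omega}=\zeta^3$. By \eqref{second}, the second term has $L^2$-norm at most $C\ell^{1/8}\le C\zeta^3$. This proves (a).

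{\em Step 3.} Let $i$ and $m$ be as in (b). Suppose that $P\in S_i(m)$, $\widetilde G(P)\le m$ and $Y(P)\le\zeta m/2$. Then $i(P)=i$. Since $\ell^{-2}\le\ell m\le\zeta m/2$, the inequality in (b) holds at $P$. By \eqref{second} and Chebyshev's inequality, the remaining points of the shell have measure at most
\[
C\ell^{-5/8}m^{-3}+4\zeta^2m^{-2}\le C\zeta^2m^{-2}.
\]
By \eqref{shell}, this is less than $|S_i(m)|/4$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th-inst}}
\label{sec-proof-inst}

We use the three cones $\cC=\cC_a$, $\cC'=\cC_{a+2h}$ and $\cC''=\cC_{a+4h}$. Let $\rho$ be the first time $t$ at which the integral of $|D|^\alpha$ over $\cC''\cap\{s\le t\}$ reaches $2^{-k}$. Put
\[
g=\e^{-1}D\,1_{\cC''}1_{\{s\le\rho\}},\qquad\bH=(H1_{\cC''},g),\qquad X=\cZ\bH,\qquad v=\frac{u-u'}\e.
\]
Then $\int|g|^\alpha\,dQ\le1$, so the results of Section \ref{sec-cones} apply. On $E$ we have $\rho=\infty$, $X=(u,v)$ a.e.\ on $\cC''$, and $\int_\cC|g|^\alpha\,dQ\ge1/2$. We let
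\[
V_i=V(w_i)=|z_i|\,V(\bH(Q_i)).
\]
This number measures how strongly the $i$-th atom amplifies the perturbation.

For a small power $\beta$, let $\cB_\beta=\{P;\ |u(P)|\le\lambda^2,\ |\cos\psi(u(P))|<\beta\}$. By Lemma \ref{lem-phase}, for large $k$,
\begin{equation}
\label{phase}
\bP\big(P\in\cB_\beta\,\big|\,\cF_{t-h/2}\big)\le C\beta^\theta\log\lambda\quad\mbox{for }P=(t,x)\mbox{ with }h/2\le t\le1.
\end{equation}

\medskip

{\em Step 1 (A rough bound on concentration in time).} By \eqref{upper}, on $E$ and a.e.\ on $\cC''$,
\[
|\bH|^\alpha\le C\Big(1+2^k1_\Gamma+|v|^\alpha+\big(\lambda\wedge V(X)\big)^{2+\delta}\Big).
\]
Let $\ell$ be a small power, and let $\cK$ be $\cC'$ or $\cC''$. We integrate over $I\cap\cK$, where $|I|=\ell$. The first two terms contribute at most $C\ell$. By H\"older's inequality, the third contributes at most $C\ell^{1-\alpha/p}\|X\|_p^\alpha$, and $1-\alpha/p\ge\omega$ for $p$ close to $2$. Hence
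\begin{equation}
\label{rate}
\sup_{|I|=\ell}\int_{I\cap\cK}|\bH|^\alpha\prec\ell^\omega+\sup_{|I|=\ell}\int_{I\cap\cK}\big(\lambda\wedge V(X)\big)^{2+\delta}.
\end{equation}
By \eqref{V1} and Lemma \ref{lem-slab}, the right side is $\prec\lambda^\delta\ell^\omega$. Since $N\omega\ge2$, condition \eqref{spread} holds for $\ell=\ell_1$, and Lemma \ref{lem-cones} applies with
\[
\ell_1=\lambda^{-N\delta},\qquad\zeta_1=\ell_1^{\omega^2/6}=\lambda^{-\delta/q}.
\]

\medskip

{\em Step 2 (No atom amplifies strongly).} Fix $\eta\in(0,\delta/2)$. We claim that, typically, no atom in $\cC'$ satisfies $V_i>\lambda^{\eta-\delta/2}$.

Suppose that there is such an atom, and let $i$ be the first one. Put
\[
\beta=\lambda^{-\eta/4},\qquad m=\beta\lambda/V_i,\qquad S=S_i(m)\subset\cC''.
\]
Typically $V_i\le|w_i|\le\lambda^\eta$. Then $\ell_1^{-3}\le\lambda^{1-\delta}\le m\le\lambda^{1+\delta/2}$, and by \eqref{V1},
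\[
|w_i^1|\wedge|w_i^2|\ge\lambda^{-\delta/(2q)}=\zeta_1^{1/2}\ge2\zeta_1.
\]
By Lemma \ref{lem-cones}(b), typically, on three quarters of $S$ we have
\[
\tfrac12|w_i^1|m\le|u|\le3|w_i^1|m\qquad\mbox{and}\qquad\tfrac12|w_i^2|m\le|v|\le3|w_i^2|m.
\]
At these points $1\le|u|\le\lambda^2$, and $\jb u^\kappa|u-u'|$ is comparable to $\e(V_im)^{1+\kappa}=\beta^{1+\kappa}$. For large $k$, this is much smaller than $\beta$.

Next, we remove the points of $\cB_\beta$. For $P=(t,x)$, consider the variable $1_{\{P\in S\}}/|S|$, defined as $0$ if the atom does not exist or if $m<1/h$. It is $\cF_{t-h/2}$-measurable, because $P\in S$ implies $t_i\le t-h/2$. By \eqref{phase} and Fubini's theorem, the fraction of $S$ covered by $\cB_\beta$ (with the same convention) has mean at most $C\beta^\theta\log\lambda$. So it is typically less than $1/4$.

We can now apply \eqref{lower} outside $\Gamma$, and the bound $D\ge2$ on $\Gamma$. We get $|D|\ge c\beta^{2+\kappa}$ on half of $S$. Since $(2+\kappa)\alpha\le5$ and $m^{-2}\ge\lambda^{2\eta}\beta^{-2}2^{-k}$,
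\[
A(a+4h)\ge c\,h\,m^{-2}\beta^5\ge c\,h\,\lambda^{5\eta/4}\,2^{-k}>2^{-k}
\]
for large $k$. This is impossible on $E$, which proves the claim.

Apply Lemma \ref{lem-first} with $f=V(\bH)1_{\cC'}$ and $r=\lambda^{\eta-\delta/2}$. We have just shown that typically $\tau=\infty$. As $\eta$ is arbitrarily small, we conclude that
\begin{equation}
\label{quiet}
\int_{\cC'}V(\bH)^\alpha\,dQ\prec\lambda^{-\alpha\delta/2}\qquad\mbox{and}\qquad\sum_{Q_i\in\cC'}V_i^p\prec\lambda^{-p\delta/2}\quad\mbox{for each }p\in(\alpha,2).
\end{equation}

\medskip

{\em Step 3 (An improved bound on concentration).} We now replace the loss $\lambda^\delta$ of Step 1 by $\lambda^{3N\delta^2}$. We use Lemma \ref{lem-cones}(a) with $\ell_1$, and \eqref{V2} with $\beta=\lambda^{-\delta}$. Typically, for a.e.\ $P$, with $i=i(P)$,
\[
V(X)\le2V_iG_i+\lambda^{-\delta}|X|+2\zeta_1^{-1}Y+2\zeta_1^{-1}\ell_1^{-2}.
\]
The last term is at most $\ell_1^{-3}/2$, so it can be absorbed in the left side at points where $V(X)>\ell_1^{-3}$. Also, if $P\in\cC'$ and $G_i(P)>0$, then $Q_i\in\cC'$. Treating separately the points where $V(X)\le\ell_1^{-3}$, we obtain, a.e.\ on $\cC'$,
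\begin{align*}
\big(\lambda\wedge V(X)\big)^{2+\delta}&\le\ell_1^{-3\delta}\big(\lambda\wedge|X|\big)^2\\
&\quad+C\lambda^\delta\Big[\sum_{Q_i\in\cC'}(\lambda\wedge V_iG_i)^2+\lambda^{-2\delta}\big(\lambda^2\wedge|X|\big)^2+\zeta_1^{-2}(\lambda^2\wedge Y)^2\Big].
\end{align*}
We integrate over $I\cap\cC'$, where $|I|=\ell$ is any small power. All of the following bounds are uniform in $I$. By Lemma \ref{lem-slab}, the first term contributes $\prec\lambda^{3N\delta^2}\ell^\omega$. The integral of the sum is at most $C_p\ell\lambda^{2-p}\sum_{Q_i\in\cC'}V_i^p$ for each $p<2$, and hence it is $\prec\ell\lambda^{-\delta}$ by \eqref{quiet}. The other two terms in the bracket have integrals $\prec\lambda^{-2\delta}+\zeta_1^2\le2\lambda^{-2\delta}$. By \eqref{rate},
\[
\sup_{|I|=\ell}\int_{I\cap\cC'}|\bH|^\alpha\prec\lambda^{3N\delta^2}\ell^\omega+\lambda^{-\delta}.
\]
Since $3N\delta\le1$, the process $\bH1_{\cC'}$ satisfies \eqref{spread} with
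\[
\ell=\ell_2:=\lambda^{-6N\delta^2/\omega}.
\]
Let $\zeta_2=\ell_2^{\omega^2/6}$. By \eqref{constants},
\begin{equation}
\label{ell2}
\ell_2^{20/\theta}=\lambda^{-(\delta/\delta_0)\,\alpha\delta/2}\ge\lambda^{-1}.
\end{equation}

\medskip

{\em Step 4 (The perturbation survives on a large set).} Apply Lemma \ref{lem-first} with $f=|g|1_\cC$ and $r=2\zeta_2$. Since $\int_\cC|g|^\alpha\,dQ\ge1/2$ on $E$, typically there is an atom in $\cC$ with $|w_i^2|>2\zeta_2$. Its shell of height $m=\ell_2^{-3}$ lies in $\cC'\cap\{t\ge h/2\}$, and $\cZ(\bH1_{\cC'})=X$ on $\cC'$. By Lemma \ref{lem-cones}(b) for $\bH1_{\cC'}$, we have $|v|\ge\zeta_2m\ge1$ on three quarters of this shell. Thus, typically,
\[
\big|\{P\in\cC';\ t\ge h/2,\ |v(P)|\ge1\}\big|\ge c\,h\,\ell_2^6.
\]
Let $\beta=\ell_2^{7/\theta}$. By \eqref{apriori} and \eqref{phase},
\[
\big|\cC'\cap\{|X|>\ell_2^{-4}\}\big|\prec\ell_2^8\qquad\mbox{and}\qquad\big|\cC'\cap\{t\ge h/2\}\cap\cB_\beta\big|\prec\ell_2^7.
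\]
So, typically, there is a subset of $\cC'$ of measure at least $c\,h\,\ell_2^6$ on which
\[
|v|\ge1,\qquad|X|\le\ell_2^{-4},\qquad|\cos\psi(u)|\ge\beta.
\]
On this set, \eqref{ell2} gives $\jb u^\kappa|u-u'|\le C(\lambda\ell_2^4)^{-1-\kappa}\le C\ell_2^{16/\theta}\le c_0\beta$. By \eqref{lower} outside $\Gamma$, and trivially on $\Gamma$, we have $|g|\ge c\beta$ there. Since $H\ge1$, also $V(\bH)\ge|g|\wedge1\ge c\beta$. Therefore, typically,
\[
\int_{\cC'}V(\bH)^\alpha\,dQ\ge c\,h\,\ell_2^6\beta^2\ge c\,h\,\ell_2^{20/\theta}=c\,h\,\lambda^{-(\delta/\delta_0)\,\alpha\delta/2}.
\]
Since $\delta<\delta_0$, this contradicts the first bound in \eqref{quiet} for large $k$. Hence $\bP(E)\le C\lambda^{-c}$. \qed

\subsection{Proof of Theorem \ref{main2}}
\label{sec-proof2}

{\bf Part (a).} We may assume that $T\le1$, and that $\Omega$ is the canonical space of $J$. Given a predictable process $u$, put $H=\sigma(u)$. The event in the statement is contained in
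\[
\Omega_*=\{H=\sigma(\cZ H)\ \mbox{a.e.\ on }\cC_T\}.
\]
We show that $\bP(\Omega_*)=0$.

\medskip

{\em Step 1.} Let $B_n$ be the disc with center $0$ and area $(4/T)2^{-n}$, and define $\Gamma_n$ and $\chi_n$ accordingly. Let $\Theta_n:\Omega\to\Omega$ replace $z_i$ by $-z_i$ for all atoms in $\Gamma_n$. This map preserves $\bP$ and the filtration. We claim that
\begin{equation}
\label{stable}
U\circ\Theta_n\to U\quad\mbox{in }L^1(\Omega),\quad\mbox{for every }U\in L^1(\Omega).
\end{equation}
This is clear if $U$ depends only on the atoms outside some $\Gamma_j$. Such variables are dense in $L^1(\Omega)$ by the martingale convergence theorem, because a.s.\ no atom lies in $\bigcap_j\Gamma_j$. Since composition with $\Theta_n$ is an isometry, \eqref{stable} follows.

The process $H'=H\circ\Theta_n$ is predictable, and $(\cZ H)\circ\Theta_n=\cZ(\chi_nH')$. We are in the setting of Section \ref{sec-inst}, and we write $A_n$ and $\Omega_{0,n}$ for the objects defined there. Up to null sets, $\Omega_{0,n}=\Omega_*\cap\Theta_n^{-1}\Omega_*$. Applying \eqref{stable} to $1_{\Omega_*}$ and to each $H(Q)$, and using dominated convergence, we get
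\begin{equation}
\label{conv}
\bP(\Omega_{0,n})\to\bP(\Omega_*)\qquad\mbox{and}\qquad\bE A_n(T)\to0.
\end{equation}

{\em Step 2.} Let $a_k=T/2+4\sum_{j\ge k}j^{-2}$, and take $k_1$ with $a_{k_1}\le T$. For large $n$, the cylinder $[0,T/4]\times B_n$ lies in $\cC_{T/2}$. Since $D\ge2$ there, $A_n(a_n)\ge2^{-n}$. If in addition $A_n(T)<2^{-k_1}$, then there is $k\in[k_1,n)$ such that
\[
A_n(a_{k+1})\ge2^{-k-1}\qquad\mbox{and}\qquad A_n(a_k)<2^{-k}.
\]
As $a_k=a_{k+1}+4k^{-2}$, Theorem \ref{th-inst} gives
\[
\bP\big(\Omega_{0,n}\cap\{A_n(T)<2^{-k_1}\}\big)\le C\sum_{k\ge k_1}2^{-ck}.
\]
By \eqref{conv}, the left side tends to $\bP(\Omega_*)$. Letting $k_1\to\infty$, we obtain $\bP(\Omega_*)=0$.

\medskip

{\em Step 3.} For the truncated noise, add independent atoms with $|z|>1$ to obtain an S$\alpha$S noise. With positive probability, none of them lies in $\cC_T$. This event is independent of the truncated noise, and on it the two stochastic convolutions of $\sigma(u)$ agree in $\cC_T$. The assertion therefore follows from the S$\alpha$S case.

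\bigskip

\noindent{\bf Part (b).} We follow the idea of Gy\"ongy and Krylov \cite{GK} of passing to the limit in pairs of approximations. Let $u_n$ be the strong solution for the coefficient $\sigma_n=\sigma\circ\pi_n$, and put $H_n=\sigma_n(u_n)$.

\medskip

{\em Step 1.} The sequence $(u_n)$ is tight in $L^1_{\rm loc}(\bR_+\times\bR^2)$. To see this, let $\varphi_\epsilon$ be a smooth space-time mollifier with compact support in $\{t>0\}$. Since $1\le H_n\le3$, Lemma \ref{lem-basic} shows that $(u_n)$ is bounded in probability in $L^p_{\rm loc}$. Hence $(u_n*\varphi_\epsilon)_n$ is tight for each $\epsilon$. The same lemma, for the kernel $G-G*\varphi_\epsilon$, shows that $u_n-u_n*\varphi_\epsilon\to0$ in probability as $\epsilon\to0$, uniformly in $n$. This proves tightness. We also see that $H_n-\sigma(u_n)\to0$ in probability in $L^\alpha_{\rm loc}$.

The sequence $(u_n)$ is not Cauchy in probability in $L^1(\cC_1)$, since its limit would contradict part (a). So there are two subsequences along which $(J,u_n,u_{n'})$ converges in law to a triple $(J,u,u')$ with
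\[
\bP\big(\|u-u'\|_{L^1(\cC_1)}>0\big)>0.
\]

{\em Step 2.} The restriction of $(J,u_n,u_{n'})$ to times $s\le t$ is independent of the restriction of $J$ to times $s>t$, and this property passes to the limit. We may therefore use the augmented filtration generated by $(J,u,u')$.

Partition space-time into dyadic cubes of side $2^{-j}$. For $f\in L^1_{\rm loc}$, let $\Pi_jf$ be equal, on each cube, to the mean of $f$ over the cube which precedes it in time, and to $0$ on the first layer. Then $\Pi_jf\to f$ a.e., and also in $L^1_{\rm loc}$, uniformly over compact sets of functions $f$. In particular, $u$ and $u'$ have predictable representatives. By Step 1 and Lemma \ref{lem-basic}, for every $T$,
\begin{equation}
\label{discrete}
\lim_{j\to\infty}\limsup_{n\to\infty}\bE\big[1\wedge\|u_n-\cZ\Pi_j\sigma(u_n)\|_{L^1(\cC_T)}\big]=0.
\end{equation}
On $\cC_T$, the field $\cZ\Pi_j\sigma(u_n)$ is a finite sum of terms $f_R(u_n)\,\cZ1_R$, where $R$ is a cube and $f_R$ is bounded and continuous. Each $\cZ1_R$ is a measurable function of $J$ with values in $L^1(\cC_T)$. It can be approximated in probability by continuous functions of $J$, and the law of $J$ does not depend on $n$. Hence, for fixed $j$, we can pass to the limit along the subsequence in \eqref{discrete}. Letting $j\to\infty$ and using Lemma \ref{lem-basic} once more, we obtain $u=\cZ\sigma(u)$ a.e. The same holds for $u'$.

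As in Step 3 of Section \ref{sec-proof1}, $u$ and $u'$ are a.e.\ equal to global solutions. By Step 1, these solutions are not modifications of each other. \qed

\appendix

\section{The fundamental solution}

Part (c) of the next lemma is a variant of the familiar bound for the intersection of two thin annuli; see \cite{wolff}.

\begin{lemma}
\label{lem-G}
(a) For $t,m>0$ and $0<p<2$,
\[
|\{x;G(t,x)>m\}|=\pi\min\big(t^2,(2\pi m)^{-2}\big),\qquad\int_{\bR^2}G(t,x)^p\,dx=\frac{(2\pi)^{1-p}}{2-p}\,t^{2-p}.
\]
(b) Let $\phi$ be a smooth probability density on $\bR^2$ with compact support, $\phi_\epsilon=\epsilon^{-2}\phi(\cdot/\epsilon)$, and $G^\epsilon(t,\cdot)=G(t,\cdot)*\phi_\epsilon$. For $T>0$ and $1<p<2$, there are $C,c>0$ such that $\|G-G^\epsilon\|_{L^p([0,T]\times\bR^2)}\le C\epsilon^c$ for $\epsilon\le1$.\\
(c) If the time coordinates of $Q_1,Q_2\in[0,2]\times\bR^2$ differ by at least $\ell$, and $m\ge1/\ell$, then
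\[
\big|\{P\in[0,2]\times\bR^2;\ G(P-Q_1)>m,\ G(P-Q_2)>m\}\big|\le C\ell^{-1/2}m^{-3}.
\]
\end{lemma}

\begin{proof}
Part (a) is a direct computation.

(b) For $t\le T$, the set $\{G(t,\cdot)>m\}$ is a disc or an annulus. Its symmetric difference with its translate by $y$ has area at most $C\min(|y|,m^{-2})$. Integrating in $m$ gives $\|G(t,\cdot+y)-G(t,\cdot)\|_{L^1}\le C|y|^{1/2}$. Hence $\|G-G^\epsilon\|_1\le C\epsilon^{1/2}$, and we interpolate with $L^{p'}$ for some $p'\in(p,2)$.

(c) After a translation, $Q_2=0$ and $Q_1=(-d,y)$ with $d\ge\ell$. Put $e=(2\pi m)^{-2}<3\ell^2/4$ and $\varrho=|x|$. On the set in question, $\varrho<t\le2$, and both $t^2-\varrho^2$ and $(t+d)^2-|x-y|^2$ lie in $(0,e)$. Subtracting, we get
\[
\big|2td+d^2-|y|^2+2x\cdot y\big|<e.
\]
If $|y|\le d/2$, the left side is at least $3d^2/4$, so the set is empty. Otherwise, for given $t$ and $\varrho$, the cosine of the angle between $x$ and $y$ lies in an interval of length at most $2e/(\varrho\ell)$. This confines the angle to a set of measure at most $C(e/(\varrho\ell))^{1/2}$. For given $\varrho$, the time $t$ lies in an interval of length at most $e/(2\varrho)$. In polar coordinates, the measure is therefore at most
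\[
C\int_0^2\frac e\varrho\Big(\frac e{\varrho\ell}\Big)^{1/2}\varrho\,d\varrho\le C\ell^{-1/2}e^{3/2}.\qedhere
\]
\end{proof}

\section{An anti-concentration inequality}

We show that a stochastic convolution with a non-degenerate integrand is unlikely to be near a critical point of $\sigma$. No regularity of the integrand is assumed. The proof is a barrier argument, of the kind used for controlled martingales; see \cite{AZ}.

\begin{lemma}
\label{lem-phase}
Let $\Lambda$ be the S$\alpha$S noise. There is $\theta\in(0,1)$, depending only on $\alpha$, and there are $C,c>0$, depending only on $\alpha$ and $\kappa$, with the following property. Let $H$ be predictable with values in $[1,3]$, $u=\cZ H$ and $P=(t,x)$. If $0<h\le t\le1$, $L\ge2$ and $0<\beta^{\alpha/2}\le ch^3$, then
\[
\bP\big(|u(P)|\le L,\ |\cos\psi(u(P))|<\beta\ \big|\ \cF_{t-h}\big)\le C\beta^\theta\log L.
\]
\end{lemma}

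\begin{proof}
For $s\le t$, let
\[
M_s=\int_{[0,s]\times\bR^2}G(P-Q)H(Q)\,\Lambda(dQ),\qquad R(s)=\int_{[s,t]\times\bR^2}G(P-Q)^\alpha\,dQ=c_\alpha(t-s)^{3-\alpha}.
\]
Then $M_t=u(P)$. By the scaling property of $\nu$, the jumps of $M$ have compensator $a_s|R'(s)|\,ds\,\nu(dz)$, where $a$ is predictable and $1\le a_s\le3^\alpha$.

\medskip

{\em Step 1.} We show that there is $\theta_0=\theta_0(\alpha)\in(0,1)$ such that, for all $\xi\in\bR$, $r>0$ and $s<t$,
\begin{equation}
\label{smallball}
\bP\big(|M_t-\xi|\le r\,\big|\,\cF_s\big)\le C\big(r^\alpha/R(s)\big)^{\theta_0}.
\end{equation}
Let $\varphi(y)=\jb y^{-\alpha/2}$ and
\[
\cL\varphi(y)=\frac12\int\big(\varphi(y+z)+\varphi(y-z)-2\varphi(y)\big)\nu(dz).
\]
Since $|\varphi''|\le C\varphi$ and $\varphi(y+z)\le C\jb z^{\alpha/2}\varphi(y)$, the function $\cL\varphi$ is continuous and $|\cL\varphi|\le C\varphi$. Also $\cL\varphi(0)<0$, so $\cL\varphi\le-c$ on some interval $[-y_0,y_0]$. Choosing first $K$ large and then $\theta_0$ small, we obtain
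\begin{equation}
\label{barrier}
\Big(\theta_0-\frac{y^2}{2(1+y^2)}\Big)\varphi(y)+aK^{-\alpha}\cL\varphi(y)\le0\quad\mbox{for all }y\in\bR,\ a\in[1,3^\alpha].
\end{equation}
Put $\bar R(s)=R(s)+r^\alpha$ and $y_s=(M_s-\xi)/(K\bar R(s)^{1/\alpha})$. By It\^o's formula, the drift of the bounded process $\bar R(s)^{-\theta_0}\varphi(y_s)$ is $|R'(s)|\bar R(s)^{-\theta_0-1}$ times the left side of \eqref{barrier}, evaluated at $(y_s,a_s)$. This process is therefore a supermartingale. It is at most $R(s)^{-\theta_0}$ at time $s$. At time $t$, it is at least $r^{-\alpha\theta_0}\varphi(1/K)$ on $\{|M_t-\xi|\le r\}$. This proves \eqref{smallball}.

\medskip

{\em Step 2.} For $j\ge0$, let
\[
U_j=\{\xi;\ 2^j\le\jb\xi<2^{j+1},\ |\cos\psi(\xi)|<\beta\}\qquad\mbox{and}\qquad\varrho=2^{-j\kappa}.
\]
In this range of $\xi$, the derivative $\psi'$ is comparable to $1/\varrho$. Hence the intersection of $U_j$ with any interval of length $2\varrho$ is covered by at most $C$ intervals of length $C\beta\varrho$. Choose $s$ such that $R(s)=\beta^{\alpha/2}\varrho^\alpha$. The condition on $\beta$ ensures that $s\in[t-h,t)$. Splitting the jumps at level $\varrho$ and using \eqref{tails}, we get
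\[
\bP\big(|M_t-M_s|>\varrho\,\big|\,\cF_s\big)\le CR(s)\varrho^{-\alpha}=C\beta^{\alpha/2}.
\]
Applying \eqref{smallball} to the intervals which cover $U_j\cap[M_s-\varrho,M_s+\varrho]$, we obtain
\[
\bP(M_t\in U_j\,|\,\cF_s)\le C\beta^{\alpha/2}+C\beta^{\alpha\theta_0/2}.
\]
We condition on $\cF_{t-h}$ and sum over the $O(\log L)$ relevant values of $j$. The lemma follows with $\theta=\alpha\theta_0/2$.
\end{proof}

\end{document}
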